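# Locally analytic and Banach space representations near the identity

Claude

*Autonomous unpublished manuscript*

Let $G$ be a $p$-adic Lie group with Lie algebra $\mathfrak g$. For split, semisimple, simply connected $G$, Schneider and Teitelbaum showed in [ST1] that a strongly admissible $U(\mathfrak g)$-finite locally analytic representation is a sum of tensor products $E\otimes\pi$, with $E$ algebraic and $\pi$ smooth. The Lie algebra sees $E$, and what it misses is smooth representation theory. This raises a general question: how much of a $p$-adic representation is visible near the identity, and what is the nature of the rest? We give two answers, neither of which assumes any finiteness of the $U(\mathfrak g)$-action.

The first concerns locally analytic representations of an arbitrary $G$. Let $V$ be irreducible and admissible, and suppose that it has an irreducible quotient as a representation of a compact open subgroup. This is automatic for compact $G$. We show (Thm. 2.3, Cor. 2.4) that
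$$V\cong \mathrm{ind}_{\mathfrak g,S}^G(\pi\otimes Y).$$
Here $Y$ is a topologically irreducible $\mathfrak g$-module, $S\subseteq G$ is the stabilizer of its isomorphism class, and $\pi$ is an irreducible smooth representation of a canonical extension of $S$. The pair $(Y,\pi)$ is unique up to conjugation.

The second answer is that for Banach space representations this smooth freedom disappears. Let $G$ be reductive with almost simple isotropic derived group, for example $GL_n(L)$ with $L/\mathbb Q_p$ finite. Let $\Pi$ be an absolutely irreducible admissible unitary Banach space representation which is not parabolically induced. Assume that its canonical dimension is not maximal, as is the case whenever it has an infinitesimal character. We prove (Thm. 4.1, Cor. 4.5) that *the restriction of $\Pi$ to any open subgroup, however small, determines $\Pi$ up to a twist by a smooth character*. There is no condition on $p$ and no genericity assumption. By [DPS1] the dimension hypothesis holds for constituents of the Hecke eigenspaces in completed cohomology studied there.

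The tensor product decomposition of locally algebraic representations was developed further by Prasad, in the appendix to [ST1], and by Emerton ([Eme]). Orlik and Strauch ([OS]) construct irreducible representations from a highest weight module and a smooth representation of a Levi subgroup. Our first result shows that such pairs are the general pattern. Bode ([Bod]) proves a Mackey criterion for induction from open subgroups. The closest predecessor of the second result is due to Dotto ([Dot]), who treats sufficiently generic representations of $GL_2(\mathbb Q_p)$, $p\ge5$, restricted to parahoric subgroups. We know of no published result of this kind for other groups.

Both proofs start from the algebra of endomorphisms which commute with some open subgroup. Section 1 is a Clifford theory for such algebras; it resembles Wassermann's theorem on ergodic actions of $SU(2)$ ([Was]). Section 2 follows Mackey's normal subgroup analysis, with $\mathfrak g$ in the role of the normal subgroup. Section 3 proves a growth estimate in the spirit of Harris ([Har]). In section 4 we combine it with an expansion of small elements by conjugation, an idea of Kazhdan and Margulis ([KM]).

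We do not classify the modules $Y$, nor decide for noncompact $G$ which pairs $(Y,\pi)$ give admissible representations. The hypothesis on $V$ above cannot be dropped for general $G$, as an example will show.

## 1. Smooth actions on algebras

We fix a finite extension $K$ of $\mathbb Q_p$, with ring of integers $o$, prime element $\varpi$, and residue field $\mathbb F$. Lie groups are second countable and taken over $\mathbb Q_p$; locally $L$-analytic groups are covered by restriction of scalars. Irreducibility of topological representations is meant topologically. We use Schur's lemma in the form of [DS] Thm. 1.1: the endomorphism algebra of an irreducible admissible Banach space or locally analytic representation is finite dimensional, and it equals $K$ in the absolutely irreducible case.

Throughout, $H$ is a compact $p$-adic Lie group and $N$ runs over its open normal subgroups. Every closed subgroup $S\subseteq H$ has a finitely generated open normal pro-$p$-subgroup, so its Frattini subgroup $\Phi(S)$ is open ([DDMS]).

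In this section only, $K$ may be any field of characteristic zero. Let $H$ act smoothly on a unital $K$-algebra $A$, and assume that *every $A^N$ is semisimple artinian*.

Let $\Omega$ be the profinite set whose compact open subsets $U$ correspond to the central idempotents $e_U$ of $A$. Since $A^H$ has finitely many central idempotents, $H$ has finitely many orbits on $\Omega$. In particular all orbits $Nx$ are open. For $x\in\Omega$ we denote the stabilizer by $S_x$ and put
$$A_x:=A\Big/\sum_{x\notin U}e_UA .$$
The map $a\mapsto a_x$ induces isomorphisms
$$e_{Nx}A^N\cong A_x^{S_x\cap N}. \tag{1}$$
Injectivity holds because, by compactness, an element all of whose germs vanish is zero. For surjectivity, lift a given invariant germ to some $a\in A$. After averaging, $a$ is fixed by $S_x\cap N$, and it is fixed by some $N'\subseteq N$. Then $\sum_{h\in N/(S_x\cap N)N'}h(e_{N'x}a)$ is a preimage.

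**Proposition 1.1:**

*i. For all sufficiently small $N$, the $e_{Nx}$ are the primitive central idempotents of $A^N$. In particular every central idempotent of $A^N$ is central in $A$.*

*ii. If all $A^N$ are finite dimensional, then each $A_x$ is a matrix algebra over a division algebra, which is a union of finite dimensional ones.*

Proof: i. It suffices to treat a single $x$. Put $S:=S_x$. The algebra $A_x$ has no nontrivial central idempotent. Indeed, by (1) such an idempotent lifts to an idempotent of $A$ all of whose germs are central, hence to some $e_U$.

Choose $N_1$ with $S\cap N_1\subseteq\Phi(S)$. As $N\subseteq N_1$ shrinks, the sets of $(S\cap N_1)$-invariant central idempotents of $A_x^{S\cap N}$ decrease. They are finite and have intersection $\{0,1\}$. So for small $N$ the group $\Phi(S)$ permutes the simple factors of $A_x^{S\cap N}$ transitively. The stabilizer $S'$ of a factor then satisfies $S'\Phi(S)=S$, whence $S'=S$. Thus $A_x^{S\cap N}$ is simple, and we conclude by (1).

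ii. It suffices to bound the matrix size of the simple algebras $A_x^{S\cap N}$, since one system of matrix units then serves for all small $N$. Matrix sizes do not decrease under extension of scalars. So we may assume $K$ algebraically closed, and we show that $A_x$ is then finite dimensional.

By i. we can write $A_x$ as an increasing union of $S$-stable matrix algebras. Taking the centralizer of each in the next, we obtain $A_x=\bigotimes_j C_j$ with $S$-stable matrix algebras $C_j$. Let $S_0\subseteq S$ be an open pro-$p$-subgroup. We claim that $C_j^{\Phi(S_0)}\ne K$ whenever $C_j\neq K$. This is clear if $S_0$ acts trivially on $C_j$. Otherwise its image in $\mathrm{Aut}(C_j)$ has a central element of order $p$. This element is conjugation by a nonscalar $a$ with $a^p\in K^\times$. The group $S_0$ acts on $Ka$ by a character of order dividing $p$, so $\Phi(S_0)$ fixes $a$.

Since $A_x^{\Phi(S_0)}$ is finite dimensional, almost all $C_j$ equal $K$. ∎

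## 2. Locally semisimple representations

Let $G$ be any $p$-adic Lie group and $H\subseteq G$ a compact open subgroup. We use the duality between admissible locally analytic representations and coadmissible modules over $D(H,K)=\varprojlim D_r(H,K)$ ([ST4]).

**Definition:**

*A locally analytic $G$-representation is called locally semisimple if, as an $H$-representation, it is a countable locally convex direct sum of irreducible admissible representations.*

**Lemma 2.1:**

*i. Finite direct sums of irreducible admissible representations are preserved by restriction and induction between compact open subgroups. In particular the definition does not depend on $H$.*

*ii. An irreducible admissible $G$-representation is locally semisimple if and only if it has an irreducible quotient as an $H$-representation.*

Proof: i. Finitely generated submodules of a coadmissible module are closed ([ST4] 3.4, 3.6). Hence the dual of an irreducible admissible $H$-representation is algebraically simple. As a $D(N,K)$-module it is finitely generated, so it has a maximal submodule. The $H$-conjugates of this submodule intersect in zero. The dual is therefore semisimple of finite length over $D(N,K)$, and its summands are closed. Conversely, semisimplicity over $N$ implies semisimplicity over $H$ by averaging. The assertion follows from these two facts.

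ii. Necessity is clear. For sufficiency let $M$ be the dual module. By i. the sum $\bigoplus M_i$ of its simple $D(H,K)$-submodules is independent of $H$, hence $G$-stable. It is nonzero, hence dense. The functor $M\mapsto M_r:=D_r(H,K)\otimes M$ is exact and $M_r$ is noetherian. So $M_r=\bigoplus_i (M_i)_r$ with almost all summands zero. In the limit, $M=\prod_i M_i$ with countably many factors. ∎

By a *$\mathfrak g$-module* we mean a vector space of compact type on which $\mathfrak g$ acts by continuous operators. Homomorphisms are continuous. For a closed subgroup $S\subseteq G$, a *$(\mathfrak g,S)$-module* $W$ carries in addition a locally analytic $S$-action, which is compatible with $\mathrm{Ad}$ and differentiates to the given action of $\mathrm{Lie}(S)$. We let $\mathrm{ind}_{\mathfrak g,S}^G(W)$ be the space of locally analytic functions $f:G\to W$ with compact support modulo $S$ such that
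$$f(gs)=s^{-1}f(g),\qquad \tfrac{d}{dt}f(g\exp(t\mathfrak x))|_{t=0}=-\mathfrak x f(g)\qquad(s\in S,\ \mathfrak x\in\mathfrak g).$$
The group $G$ acts by left translation. This space is the direct sum, over $H\backslash G/S$, of closed subspaces of $C^{an}(H,W)$, and we topologize it accordingly.

We will repeatedly use Taylor's formula: for a vector $v$ in a locally analytic $H$-representation $V$ there is an $N$ such that
$$hv=\sum_{n\ge0}\tfrac1{n!}\log(h)^nv\qquad\text{for }h\in N. \tag{2}$$
If $V=\varinjlim V_n$ is of compact type, then one $N$ works for all $v$ in the Banach space $V_n$, because $V_n$ lies in the space of analytic vectors of a single subgroup ([Eme] 1.1.10).

Suppose first that $V$ is a *finite* direct sum of irreducible admissible $H$-representations. By Lemma 2.1 and Schur's lemma, both parts of Prop. 1.1 apply to $A:=\bigcup_N\mathrm{End}_N(V)$. For $x\in\Omega$ we put
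$$V^x:=\bigcup_{x\notin U}e_UV,\qquad V_x:=V/V^x .$$

**Proposition 2.2:**

*i. $V_x$ is a nonzero $(\mathfrak g,S_x)$-module, and $V\cong\bigoplus_{x\in H\backslash\Omega}\mathrm{ind}_{\mathfrak g,S_x}^H(V_x)$.*

*ii. The closed $\mathfrak g$-submodules of $V_x$ are the images of the idempotents of $A_x$. In particular $V_x\cong Y_x^m$ for an irreducible $\mathfrak g$-module $Y_x$.*

*iii. Every $\mathfrak g$-homomorphism $V\to V_x$ is of the form $v\mapsto bv_x$ with $b\in A_x$.*

Proof: i. Let $N$ be such that (2) holds on $V_n$. If $v\in V_n\cap e_UV$ with $x\notin U$, then $Nv\subseteq e_UV$. So $v_y=0$ for all $y\in Nx$, which means $e_{Nx}v=0$. Hence $V_n\cap V^x=V_n\cap\ker(e_{Nx})$ is closed in $V_n$. Thus $V_x$ is an inductive limit of Banach spaces with injective compact transition maps. It is therefore Hausdorff of compact type ([ST2] §1), and it is a $(\mathfrak g,S_x)$-module.

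For $v\in e_{Hx}V$ put $f_v(h):=(h^{-1}v)_x$. This defines a continuous injection of $e_{Hx}V$ into $\mathrm{ind}_{\mathfrak g,S_x}^H(V_x)$; in particular $V_x\neq0$. It carries $e_U$ to multiplication by the characteristic function of $U\subseteq H/S_x$.

Given $f$ in the target and $h\in H$, choose $v$ with $f_v(h)=f(h)$. By the differential equation all derivatives of $f-f_v$ vanish at $h$. So $f=f_v$ over a neighborhood of $hS_x$ in $H/S_x$. Gluing finitely many such $v$ by means of the $e_U$ proves surjectivity. The open mapping theorem finishes the proof.

ii. Let $V_0\subseteq V$ be a closed $\mathfrak g$-submodule and $v\in V_0$. By (2), $V_0$ contains the closed span of $Nv$ for some $N$. By semisimplicity this span is $aV$ for some $a\in A^N$. Hence
$$V_0\text{ is a union of subspaces }aV\text{ with }a\in A\text{, and so is stable under all }e_U. \tag{3}$$
A closed $\mathfrak g$-submodule $W\subseteq V_x$ is therefore the sum of the $bV_x$ for $b$ in the right ideal $\{b\in A_x: bV_x\subseteq W\}$. By Prop. 1.1.ii this ideal is generated by an idempotent. Matrix units of $A_x$ now give the decomposition of $V_x$.

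iii. Let $\varphi:V\to V_x$ be given. The representation $V\oplus V$ has the algebra $M_2(A)$ and the same $\Omega$. Applying (3) to $\{(v,w):\varphi(v)=w_x\}$ shows that $\varphi(e_UV)=0$ for $x\notin U$. So $\varphi$ factors through an endomorphism of $V_x$.

By ii. its graph is the image of a matrix $(b_{ij})\in M_2(A_x)$. Then $\varphi b_{1j}=b_{2j}$ and $b_{11}V_x+b_{12}V_x=V_x$. Since $A_x$ is simple artinian, the latter gives $1=b_{11}c_1+b_{12}c_2$ for some $c_j\in A_x$. Hence $\varphi=b_{21}c_1+b_{22}c_2$. ∎

By (3) each $e_U$ acts on an irreducible $\mathfrak g$-quotient of $V$, necessarily by $0$ or $1$. So the irreducible $\mathfrak g$-quotients of $V$ are exactly the $Y_x$. By iii. they are pairwise nonisomorphic.

**Definition:**

*$\mathcal Y$ denotes the set of isomorphism classes of irreducible $\mathfrak g$-modules which are quotients of irreducible admissible $H$-representations.*

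By Lemma 2.1 this set does not depend on $H$. Hence $G$ acts on it by twisting with $\mathrm{Ad}$. Let $Y\in\mathcal Y$, say $Y=Y_x$. Its stabilizer $S_Y$ meets $H$ in $S_x$ and therefore is closed. By Prop. 2.2, $\Delta_Y:=\mathrm{End}_{\mathfrak g}(Y)$ is a division algebra algebraic over $K$.

Let $\widetilde S_Y$ be the group of pairs $(s,a)$, where $s\in S_Y$ and $a$ is a topological automorphism of $Y$ with $a\mathfrak xa^{-1}=\mathrm{Ad}(s)\mathfrak x$ for $\mathfrak x\in\mathfrak g$. We have an exact sequence
$$1\to\Delta_Y^\times\to\widetilde S_Y\to S_Y\to1 .$$
To topologize this group we note the following.

(4) *If $W,W'$ are $(\mathfrak g,S)$-modules and $W$ is a finite direct sum of irreducible $\mathfrak g$-modules, then any $\mathfrak g$-homomorphism $\varphi:W\to W'$ commutes with an open subgroup of $S$.*

Indeed, for $s$ near $1$, formula (2) shows that the $\mathfrak g$-homomorphisms $\varphi$ and $s\varphi s^{-1}$ agree on a chosen nonzero vector in each summand.

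The idempotent which cuts out $Y$ in $V_x$ is fixed by an open subgroup $S_1\subseteq S_x$. So $Y$ is a $(\mathfrak g,S_1)$-module, and by (4) this structure is unique near $1$. We give $\widetilde S_Y$ the topology in which the resulting copy of $S_1$ is an open subgroup.

Let $\mathrm{Rep}(Y)$ be the category of right $\Delta_Y$-vector spaces $\pi$ of countable dimension with a smooth $K$-linear action of $\widetilde S_Y$, in which each $c\in\Delta_Y^\times$ acts as right multiplication by $c^{-1}$. If $\Delta_Y=K$, these are smooth projective representations of $S_Y$ with a fixed cocycle. The diagonal action on $\pi\otimes_{\Delta_Y}Y$ factors through $S_Y$ and makes this locally convex direct sum of copies of $Y$ into a $(\mathfrak g,S_Y)$-module.

**Theorem 2.3:**

*Let $Y$ run through representatives of $G\backslash\mathcal Y$. The functor*
$$(\pi_Y)_Y\longmapsto\bigoplus_Y\mathrm{ind}_{\mathfrak g,S_Y}^G(\pi_Y\otimes_{\Delta_Y}Y)$$
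*is an equivalence from the category of families $\pi_Y\in\mathrm{Rep}(Y)$, with countably many nonzero members, to the category of locally semisimple $G$-representations. Closed $G$-invariant subspaces correspond to families of subrepresentations.*

Proof: Call a $(\mathfrak g,S_Y)$-module *isotypic* if it is a countable direct sum of copies of $Y$ as a $\mathfrak g$-module. A homomorphism from $Y$ into such a sum lands in a finite partial sum, as one sees from the image of one nonzero vector. Together with (4) this shows that $W\mapsto\mathrm{Hom}_{\mathfrak g}(Y,W)$ and $\pi\mapsto\pi\otimes_{\Delta_Y}Y$ are inverse equivalences between isotypic modules and $\mathrm{Rep}(Y)$.

For a locally semisimple $V$ let $V_Y$ be its quotient by the common kernel of all $\mathfrak g$-homomorphisms $V\to Y$. This construction commutes with direct sums. If $V$ has finite length over $H$, then $V_Y=V_x$ when $Y\cong Y_x$, and $V_Y=0$ when there is no such $x$. This follows from Prop. 2.2.iii, applied to the sum of $V$ and a representation having $Y$ as a quotient. So in general $V_Y$ is an isotypic $(\mathfrak g,S_Y)$-module. Consider
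$$V\longrightarrow\bigoplus_{Y\in G\backslash\mathcal Y}\mathrm{ind}_{\mathfrak g,S_Y}^G(V_Y),\qquad v\longmapsto(g\mapsto\text{image of }g^{-1}v).$$
Decomposing into double cosets identifies the target with $\bigoplus_{Y\in H\backslash\mathcal Y}\mathrm{ind}^H_{\mathfrak g,H\cap S_Y}(V_Y)$. This expression commutes with direct sums in $V$. By Prop. 2.2.i the map is therefore well defined and a topological isomorphism.

Conversely, let $W$ be isotypic of type $Y$ and put $S_0:=H\cap S_Y$. Using double cosets again, it remains to show the following: $V':=\mathrm{ind}_{\mathfrak g,S_0}^H(W)$ is locally semisimple, evaluation at $1$ identifies $V'_Y$ with $W$, and $V'_{Y'}=0$ for $Y'\notin HY$.

By smoothness and averaging, $W$ is a direct sum of $(\mathfrak g,S_0)$-modules of finite length over $\mathfrak g$. So assume that $W$ has finite length. Then it is a $\mathfrak g$-module summand of $V_Y$ for some $V$ as in Prop. 2.2. By (4) the inclusion and the projection commute with $S_0\cap N$ for some $N$. Averaging them over $S_0/(S_0\cap N)$ exhibits $W$ as a $(\mathfrak g,S_0)$-module summand of
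$$V_Y\otimes K[H/N]=(V\otimes K[H/N])_Y .$$
For this module the three claims hold by Prop. 2.2.i, and they pass to direct summands.

Finally, a closed $H$-invariant subspace of $V=\bigoplus_i V_i$ is the union of its intersections with the finite partial sums. Choosing complements successively shows that it is locally semisimple and is a direct summand over $H$. This gives the last assertion. ∎

**Corollary 2.4:**

*The irreducible locally semisimple $G$-representations are exactly the $\mathrm{ind}_{\mathfrak g,S_Y}^G(\pi\otimes_{\Delta_Y}Y)$ with $Y\in\mathcal Y$ and $\pi\in\mathrm{Rep}(Y)$ irreducible. The pair $(Y,\pi)$ is unique up to $G$-conjugacy. For compact $G$ this describes all irreducible admissible representations.*

Let $G$ be split, semisimple, and simply connected, and let $Y$ be an irreducible algebraic representation. Then $\widetilde S_Y=G\times K^\times$ and $\mathrm{ind}$ is the identity, so we recover the tensor products of [ST1] §3.

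**Example:** Not every irreducible admissible representation is locally semisimple. Put $q:=1+p^2$. Let $G\cong\mathbb Z_p^2\rtimes\mathbb Z$ be the group of operators on $C^{an}(\mathbb Z_p,K)$ generated by the translations, the scalars $q^{\mathbb Z_p}$, and multiplication by $x\mapsto q^x$. The dual is the ring of analytic functions on the disk $|z-1|<1$. A nonzero closed $G$-submodule is an ideal whose divisor is invariant under $z\mapsto qz$. All orbits have accumulation points, so this divisor is empty and the representation is irreducible. But the ring has no minimal ideal.

## 3. A multiplicity estimate

From now on $H=\exp(\mathfrak h)$, where $\mathfrak h$ is a $\mathbb Z_p$-Lie lattice of rank $d$ with $[\mathfrak h,\mathfrak h]\subseteq p^2\mathfrak h$. We put $H_n:=\exp(p^n\mathfrak h)$ and $\Lambda(H):=K\otimes_oo[[H]]$. Admissible Banach space representations of $H$ are dual to finitely generated modules over this noetherian ring ([ST3]).

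Let $M$ be such a module, $M^\circ$ a finitely generated $o[[H]]$-lattice in it, and $\overline M:=M^\circ/\varpi M^\circ$. Let $\mathfrak m$ be the maximal ideal of $\mathbb F[[H]]$. The *canonical dimension* of $M$ is the degree of the polynomial which equals $\dim\overline M/\mathfrak m^j\overline M$ for large $j$. It is $d$ minus the grade of $M$, and it does not change on passing to an open subgroup (see [AW] and [ST4] §8 for this dimension theory).

Let $\mathcal C_\delta(H)$ be the quotient of the category of modules of dimension $\le\delta$ by those of dimension $<\delta$. We use the same notation for other compact groups. Its objects have finite length, since multiplicities are additive. An $N$-submodule with quotient of dimension $<\delta$ contains an $H$-submodule with the same property, namely the intersection of its conjugates. Hence
$$\mathrm{Hom}_{\mathcal C_\delta(H)}=(\mathrm{Hom}_{\mathcal C_\delta(N)})^{H/N}.$$
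By the arguments of Clifford and Maschke, an object is semisimple over $H$ if and only if it is semisimple over $N$.

The object $M\otimes K[H/H_m]$ has $p^{md}$ times the multiplicity of $M$. The point of the next result is that, for $\delta<d$, no single constituent accounts for a positive proportion of it.

**Proposition 3.1:**

*Let $M$ and $M_1$ be objects of $\mathcal C_\delta(H)$, with $M_1$ simple. The Jordan–Hölder multiplicity of $M_1$ in $M\otimes K[H/H_m]\cong\Lambda(H)\otimes_{\Lambda(H_m)}M$ is $O(p^{m\delta})$.*

Proof: Let $h_1,\dots,h_d$ be an ordered basis of $H$. Let $c$ be algebraic over $K$ with $|p|<|c|<1$, and extend scalars to $K(c)$. Let $D$ be the Banach algebra of series $\sum_\alpha\lambda_\alpha x^\alpha$ with $\lambda_\alpha\to0$, where $x_i:=(h_i-1)/c$. It is one of the algebras $D_r$ of [ST4] §4, where the following is shown.

- The unit ball $D^\circ$ has reduction $\mathbb F[x_1,\dots,x_d]$.
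- $D$ is flat over $\Lambda(H)$.
- A nonzero finitely generated $\Lambda(H)$-module has nonzero base change to $D$ once $|c|$ is close to $1$.

The grade of a finitely generated $D$-module equals the grade, that is the codimension of the support, of the reduction of any lattice in it. Apply the last two properties to the modules $\mathrm{Ext}^i(\,\cdot\,,\Lambda(H))$. We see that base change to $D$ does not increase dimension, and that we may fix $c$ so that it preserves the dimension of $M_1$. Let $\mu(\,\cdot\,)$ be the multiplicity in dimension $\delta$, for the degree filtration, of the reduction of a lattice in $D\otimes_{\Lambda(H)}(\,\cdot\,)$. Then $\mu$ is additive and nonnegative on $\mathcal C_\delta(H)$, and $\mu(M_1)>0$. It suffices to prove that
$$\mu_m:=\mu(\Lambda(H)\otimes_{\Lambda(H_m)}M)=O(p^{m\delta}).$$

Write $h_i^{p^m}-1=(1+cx_i)^{p^m}-1=c_my_i$ with $c_m\in\varpi o$ and $y_i$ of norm one. The reduction of $y_i$ is a polynomial in $x_i$. Its degree is the number of $p^m$-th roots of unity $\zeta$ with $|\zeta-1|\le|c|$. This lies between $1$ and a constant $\nu$ independent of $m$. The augmentation ideal $I$ of $o[[H_m]]$ maps into $c_mD^\circ$.

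Let $X$ be the $D^\circ$-span of the image of $M^\circ$ in $D\otimes_{\Lambda(H_m)}M$. Choose finitely many generators $u_l$ of $M^\circ$ over $o[[H_m]]$. Let $F_j\subseteq X/\varpi X$ be the $\mathbb F$-span of the $y^\alpha u_l$ with $|\alpha|\le j$. The elements of degree $\le j$ in $X/\varpi X$ lie in $\sum_{\gamma_i<\nu}x^\gamma F_j$. Hence
$$\mu_m\le\nu^d\,\delta!\,\limsup_j\, j^{-\delta}\dim F_j .$$

The image of $M^\circ$ in $X/c_m^{j+1}X$ is a quotient of $M^\circ/I^{j+1}M^\circ$. It contains the $o$-span of the $c_m^jy^\alpha u_l$ with $|\alpha|\le j$, and this span surjects onto $F_j$. Over $o$, a subquotient of a finitely generated module needs no more generators than the module itself. Therefore
$$\dim F_j\le\dim\overline M/I^{j+1}\overline M .$$

The graded ring of $\mathbb F[H/H_m]$ is a polynomial ring in $d$ variables truncated by their $p^m$-th powers. So $\mathfrak m^{dp^m}\subseteq I\,\mathbb F[[H]]$. Since $H_m$ is normal, we get
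$$\dim F_j\le\dim\overline M/\mathfrak m^{dp^m(j+1)}\overline M\le C\,(dp^m(j+1))^\delta$$
with $C$ depending only on $\overline M$. The assertion follows. ∎

## 4. Smooth endomorphisms of Banach space representations

In this section $G$ is the group of $\mathbb Q_p$-points of a connected reductive group whose derived group is almost $\mathbb Q_p$-simple and isotropic. Groups over finite extensions of $\mathbb Q_p$ are included by Weil restriction. Let $Z$ be the center of $G$ and $G^+$ the subgroup generated by the unipotent elements. The latter is the image of the simply connected cover of the derived group ([PR] Thm. 7.6). So $G/G^+$ is abelian and $G/ZG^+$ is finite.

We now write $\mathfrak g$ for the Lie algebra of the derived group. We put $d:=\dim\mathfrak g$ and take $\mathfrak h\subseteq\mathfrak g$ and $H$ as in section 3.

Let $\Pi$ be an absolutely irreducible admissible Banach space representation of $G$. It has a central character, so its dual $M$ is finitely generated over $\Lambda(H)$. Let $\delta\le d$ be the canonical dimension of $M$. If the locally analytic vectors of $\Pi$ have an infinitesimal character, then $\delta$ is less than twice the dimension of the flag variety ([DPS2]), and so $\delta<d$.

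**Definition:**

*A continuous linear map between Banach space representations of $G$ is called smooth if it commutes with an open subgroup. A system of imprimitivity on $\Pi$ over $G/P$ is a $G$-equivariant unital homomorphism from the algebra of locally constant functions on $G/P$ to the continuous endomorphisms of $\Pi$.*

**Theorem 4.1:**

*Suppose that $\delta<d$. Then exactly one of the following holds:*

*a) every smooth endomorphism of $\Pi$ commutes with $G^+$;*

*b) $\Pi$ has a system of imprimitivity over $G/P$ for a proper parabolic subgroup $P$.*

*If $\Pi$ is unitary, then b) holds if and only if $\Pi$ is a continuous parabolic induction $\mathrm{Ind}_P^G(\Pi_0)$, with $P$ proper and $\Pi_0$ an irreducible admissible unitary representation of the Levi quotient of $P$.*

The dimension hypothesis serves to exclude the behavior of $C(\Gamma\backslash G,K)$ for a cocompact lattice $\Gamma$. On that space every locally constant function acts as a smooth endomorphism.

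By duality the smooth endomorphisms of $\Pi$ correspond to the elements of
$$A:=\bigcup_n\mathrm{End}_{\Lambda(H_n)}(M).$$
The group $G$ acts smoothly on this algebra. We do not know in advance that the $A^{H_n}$ are semisimple or finite dimensional.

**Definition:**

*A two-sided ideal $I\subseteq A$ is called full if $IM=M$. For a subset $C\subseteq G$, let $I(C)$ be the ideal generated by all $g(a)-a$ with $g\in C$ and $a\in A$. The subset $C$ is called inert if $I(C)$ is not full.*

Inertness is invariant under conjugation. It depends only on the closed subgroup generated by $C$.

**Lemma 4.2:**

*i. A full ideal contains finitely many elements $a_j$ with $\sum_j a_jM=M$. Finite products and intersections of full ideals are full.*

*ii. Every nonzero $G$-stable ideal is full.*

*iii. A full ideal annihilates no nonzero element of $M$.*

*iv. Let $C_1,C_2,\dots$ be inert. If each element of $C$ is the limit of a sequence $g_i\in C_i$, then $C$ is inert.*

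Proof: i. If $I$ is full, the compact lattice $M^\circ$ is the union of its intersections with the $\Lambda(H_n)$-submodules $(I\cap A^{H_n})M$. These intersections are closed, so by Baire's theorem one of them has finite index. The corresponding submodule equals $M$, and it is finitely generated. The second assertion is clear.

ii. If $I$ is $G$-stable, then $IM$ is a $G$-stable $\Lambda(H)$-submodule.

iii. By i. a full ideal contains a finitely generated full ideal. This has finitely many $H$-conjugates, so it contains an $H$-stable full ideal. The annihilators in $M$ of the $H$-stable full ideals form a directed family of $\Lambda(H)$-submodules, whose union is $G$-stable. As $M$ is noetherian, this union is annihilated by a single full ideal. So it is proper, hence zero.

iv. If $I(C)$ is full, then by i. finitely many elements $g(a)-a$ with $g\in C$ generate a full ideal. By smoothness they lie in $I(C_i)$ for large $i$. ∎

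The following lemma is the only place where the dimension hypothesis is used.

**Lemma 4.3:**

*If $\delta<d$, there is a nilpotent $X\ne0$ in $\mathfrak g$ such that $\exp(\mathbb Q_pX)$ is inert.*

Proof: We first show:

(5) *For every $k\ge1$ there are $n\ge k$ and $h\in H_n\setminus H_{n+1}$ such that the ideal $J_k$ generated by the $h(a)-a$, for $a\in A^{H_{n+k}}$, is not full.*

Put $K':=K(\mu_{p^k})$ and $M':=M\otimes_KK'$. The largest submodule of $M'$ which is semisimple in $\mathcal C_\delta(H)$ is nonzero. It does not depend on the compact open subgroup, so it is $G$-stable and equals $M'$. Hence Prop. 1.1.i applies to
$$B:=\bigcup_n\mathrm{End}_{\mathcal C_\delta(H_n)}(M').$$
So there is an $n_0\ge k$ such that, for $n\ge n_0$, each isotypic projector $e$ of $M'$ in $\mathcal C_\delta(H_n)$ is central in $B$.

For such $n$ and $e$, consider the action of $H_n/H_{n+k}\cong(\mathbb Z/p^k)^d$ on $eB^{H_{n+k}}$. Because $e$ is central, a $\chi$-eigenvector is a morphism in $\mathcal C_\delta(H_n)$ between $eM'$ and its twist by $\chi$. These two objects are isotypic of the same length. So $\chi$ occurs if and only if $eM'\otimes\chi\cong eM'$. In particular the characters which occur form a group $\Xi(e)$.

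Suppose that, for all $n\ge n_0$ and all $e$, the group $\Xi(e)$ contains every character of $H_n/H_{n+1}$. Then $M'\otimes K'[H_n/H_{n+1}]\cong M'^{\,p^d}$ in $\mathcal C_\delta(H_n)$. Transitivity of induction gives
$$M'\otimes K'[H_{n_0}/H_m]\cong M'^{\,p^{(m-n_0)d}}\qquad\text{in }\mathcal C_\delta(H_{n_0})$$
for all $m\ge n_0$. Since $\delta<d$, this contradicts Prop. 3.1.

Hence for some $n$ and $e$ the common kernel of $\Xi(e)$ contains an element $h\in H_n\setminus H_{n+1}$. This $h$ acts trivially on $eB^{H_{n+k}}$. So the image of $J_k$ in $B$ is annihilated by the nonzero central idempotent $e$. By Lemma 4.2.i, $J_k$ is not full. This proves (5).

Write $n_k$ and $h_k=\exp(X_k)$ for the data in (5). Choose a nontrivial cocharacter $\lambda$ of the derived group over $\mathbb Q_p$. Put $t:=\lambda(p^{-1})$, and let $w>0$ be the largest weight of $\lambda$ on $\mathfrak g$. Denote the projection to this weight space by $X\mapsto X^{top}$. Since $\mathfrak g$ is simple, $X\mapsto\max_{h\in H}\|(\mathrm{Ad}(h)X)^{top}\|$ is a norm. After conjugating $h_k$ in $H$ we may therefore assume that $p^{-n_k}X_k^{top}$ stays away from zero.

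Put $m_k:=\lfloor n_k/w\rfloor$. Along a subsequence, $\mathrm{Ad}(t^{m_k})X_k$ converges to a nonzero $X$ of weight $w$, which is nilpotent. Moreover the lattices $\mathrm{Ad}(t^{m_k})p^{n_k+k}\mathfrak h$ shrink to zero. For fixed $j\in\mathbb Z$ and $g_k:=t^{m_k+j}$ it follows that
$$g_kh_kg_k^{-1}\to z_j:=\exp(p^{-jw}X),\qquad g_kH_{n_k+k}\,g_k^{-1}\to\{1\}.$$
This is clear for $j\ll0$, and follows for all $j$ by conjugation.

Suppose that $\exp(\mathbb Q_pX)$ is not inert. It is the increasing union of the closed subgroups generated by the $z_j$. By Lemma 4.2.i there are a $j$ and finitely many $a_l\in A$ such that the $z_j(a_l)-a_l$ generate a full ideal. For large $k$ the $a_l$ are fixed by $g_kH_{n_k+k}\,g_k^{-1}$, and $g_kh_kg_k^{-1}$ acts on them as $z_j$ does. So this full ideal lies in $g_k(J_k)$, contradicting (5). ∎

**Lemma 4.4:**

*Suppose that $\delta<d$ and that $G^+$ is not inert. Then there are an inert subgroup $R$ and a closed cocompact subgroup $Q\subseteq G$ normalizing $R$, such that*

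*i. $Q$ lies in a proper parabolic subgroup;*

*ii. $R\cup gRg^{-1}$ is not inert for any $g\notin Q$.*

Proof: Fix a maximal split torus $T$ of the derived group, with root spaces $\mathfrak g_\gamma$. Choose positive roots and put $\mathfrak n:=\bigoplus_{\gamma>0}\mathfrak g_\gamma$ and $N_+:=\exp(\mathfrak n)$.

*Construction of $R$ and $Q$.* Consider the subalgebras of $\mathfrak g$ which consist of nilpotent elements and have inert exponential. By Lemma 4.3 their maximal dimension is positive. Those of maximal dimension contained in $\mathfrak n$ form a nonempty $TN_+$-stable subset of a Grassmannian. By Lemma 4.2.iv this subset is closed in the $p$-adic topology. Any orbit of $\mathbb G_a$ or $\mathbb G_m$ in it has a limit at infinity, which is a fixed point. Going up a composition series of $TN_+$, we find a member $\mathfrak u$ which is normalized by $TN_+$. By maximality:

(6) *If $X\in\mathfrak n$ and $\exp(\mathfrak u)\cup\exp(\mathbb Q_pX)$ is inert, then $X\in\mathfrak u$.*

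For a simple root $\alpha$ let $G_\alpha$ be the group generated by the $\exp(\mathfrak g_\gamma)$ with $\gamma\in\{\pm\alpha,\pm2\alpha\}$. Choose a maximal set $\Theta$ of simple roots such that the group $R$ generated by $\exp(\mathfrak u)$ and the $G_\alpha$, $\alpha\in\Theta$, is inert. Let $\mathfrak r$ be the Lie algebra generated by $\mathfrak u$ and the root spaces of these $G_\alpha$. Let $Q$ be the normalizer of $\mathfrak r$ in $G$.

By (6) the positive root spaces of these $G_\alpha$ lie in $\mathfrak u$. For a simple root $\gamma$, the set $\exp(\mathfrak g_\gamma)$ normalizes $\mathfrak u$. It lies in $R$ if $\gamma\in\Theta$. Otherwise it centralizes $\mathfrak g_{-\alpha}$ and $\mathfrak g_{-2\alpha}$ for all $\alpha\in\Theta$. These sets generate $N_+$. Hence $ZTN_+$ normalizes both $R$ and $\mathfrak r$, and $Q$ is cocompact.

*Claim: Let $R'\supseteq R$ be a closed inert subgroup of the derived group which is normalized by $T$. Then every root vector $X\in\mathrm{Lie}(R')$ lies in $\mathfrak r$, and $\exp(X)\in R$.*

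Conjugation by $T$ shows that $\exp(\mathbb Q_pX)\subseteq R'$. For positive roots the claim therefore follows from (6). Let $0\ne X\in\mathfrak g_{-\beta}$ with $\beta>0$. We use induction on the height of $\beta$.

The root vectors in $\mathrm{Lie}(R')$ generate an algebraic Lie algebra. It has a $T$-stable Levi decomposition $\mathfrak l\oplus\mathfrak v$, with $\mathfrak l$ semisimple and $\mathfrak v$ the Lie algebra of the unipotent radical. The weight zero does not occur in $\mathfrak v$, because the centralizer of $T$ contains no nontrivial unipotent element. So $\mathfrak v+(\mathfrak l\cap\mathfrak n)$ is a subalgebra of nilpotent elements spanned by root vectors. Its exponential lies in $R'$, and it contains $\mathfrak u$. By maximality it equals $\mathfrak u$. Hence $\mathfrak v\subseteq\mathfrak n$ and $X\in\mathfrak l$.

By the Jacobson–Morozov theorem, $X$ belongs to an $\mathfrak{sl}_2$-triple $(X_+,X_0,X)$ in $\mathfrak l$ with $X_+\in\mathfrak g_\beta$. The element $X_0$ is split semisimple and centralizes $T$, so it lies in $\mathrm{Lie}(T)$. It is orthogonal to $\ker\beta$ for the Killing form and satisfies $\beta(X_0)=2$. So it is the coroot of $\beta$.

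Let $\gamma>0$ with $\gamma(X_0)\ne0$, and let $Y\in\mathfrak g_\gamma$ and $a\in\mathbb Q_p$. For large $i$ the element $s_i:=\exp(ap^iX_0)$ lies in $R'$. The conjugate of $R'$ by $\exp(p^{-i}Y)$ contains $\exp(\mathfrak u)$ as well as
$$\exp\big(p^{-i}(1-\gamma(s_i))Y\big)\,s_i .$$
These elements converge to $\exp(-a\gamma(X_0)Y)$. By Lemma 4.2.iv and (6) we obtain
$$\mathfrak g_\gamma\subseteq\mathfrak u\quad\text{for all }\gamma>0\text{ with }\gamma(X_0)\ne0. \tag{7}$$

Choose a simple root $\alpha$ with $\alpha(X_0)>0$. Then $\gamma:=-s_\beta(\alpha)$ is positive and $\gamma(X_0)>0$. The Weyl element of the triple lies in $R'$ and carries $\mathfrak g_\gamma$ onto $\mathfrak g_{-\alpha}$. By (7), $\mathrm{Lie}(R')$ contains $\mathfrak g_{\pm\alpha}$, and likewise $\mathfrak g_{\pm2\alpha}$. So $G_\alpha\subseteq R'$, and $\alpha\in\Theta$ by the maximality of $\Theta$.

If $\beta$ is a multiple of $\alpha$ we are done. Otherwise a Weyl element of $G_\alpha\subseteq R$ carries $X$ into $\mathfrak g_{-s_\alpha(\beta)}$, and $s_\alpha(\beta)$ is positive of smaller height. This proves the claim.

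*Conclusion.* By the Bruhat decomposition it suffices to prove ii., and that $Q$ normalizes $R$, for elements $g$ normalizing $T$. For such $g$, the algebra $\mathrm{Ad}(g)\mathfrak r$ is generated by root vectors and $gRg^{-1}$ by their exponentials. If $g\in Q$, the claim for the closure of $R$ gives $gRg^{-1}\subseteq R$. If $R\cup gRg^{-1}$ is inert, the claim for the closed group it generates gives $\mathrm{Ad}(g)\mathfrak r\subseteq\mathfrak r$, so that $g\in Q$.

Suppose finally that $Q$ lies in no proper parabolic subgroup. By [BT] the algebraic normalizer of $\mathfrak r$ then has trivial unipotent radical. Since it contains $TN_+$, it contains all root groups. So $\mathfrak r$ is a nonzero ideal, that is, $\mathfrak r=\mathfrak g$. The claim now gives $R=G^+$, a contradiction. ∎

**Proof of Theorem 4.1:** The two alternatives exclude each other, since $G^+$ acts transitively on $G/P$. Suppose that a) fails. Then $I(G^+)$ is nonzero and $G$-stable, hence full. So Lemma 4.4 applies.

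For $x=gQ\in G/Q$ put $I_x:=I(gRg^{-1})$. For a compact open $U\subseteq G/Q$, with complement $U^c$, put $I_U:=\bigcap_{x\in U}I_x$. The ideal $I_{G/Q}$ is $G$-stable and not full. Hence
$$I_{G/Q}=0 .$$

For $x\ne y$ the ideal $I_x+I_y$ is full. By smoothness, an element of $I_x$ lies in $I_{x'}$ for all $x'$ near $x$. So Lemma 4.2.i shows that $I_U+I_{U'}$ is full for suitable neighborhoods $U$ of $x$ and $U'$ of $y$. We now use compactness together with the inclusion
$$(I+I')(I+I'')\subseteq I+(I'\cap I''),$$
first in the variable $y$ and then in $x$. It follows that $I_U+I_{U^c}$ is full for every compact open $U$.

Put $M(U):=I_{U^c}M$. Then $M=M(U)+M(U^c)$. The intersection of the two summands is annihilated by $I_U+I_{U^c}$, so it vanishes by Lemma 4.2.iii. The projector $e_U$ onto $M(U)$ is $\Lambda(H_n)$-linear whenever $H_n$ stabilizes $U$, and $g(e_U)=e_{gU}$.

For a partition $G/Q=\bigsqcup_i U_i$, the full ideal $\prod_i(I_{U_i}+I_{U_i^c})$ lies in $\sum_iI_{U_i^c}$. So $M=\sum_iM(U_i)$. As $M(U)$ increases with $U$, the projector $e_U$ is the identity on $M(U_i)$ if $U_i\subseteq U$, and zero if $U_i\subseteq U^c$. Hence $U\mapsto e_U$ is a homomorphism of Boolean algebras. Choose a proper parabolic $P\supseteq Q$. Pulling back along $G/Q\to G/P$ and transposing, we obtain b).

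Now let $\Pi$ be unitary, with a system of imprimitivity $(e_U)$ over $G/P$. Identify the big cell with the opposite unipotent radical, and let $U_0$ be a compact open subgroup of the latter. The center of a Levi subgroup contracts $U_0$. So every compact open subset of $G/P$ is a finite disjoint union of $G$-translates of $U_0$. By unitarity and the ultrametric inequality, $\|e_U\|\le\|e_{U_0}\|$ for all $U$.

We may therefore replace the norm of $\Pi$ by the equivalent invariant norm $\sup_U\|e_Uv\|$. Then $\|v\|=\max_i\|e_{U_i}v\|$ for every partition. Put $|v|_x:=\inf_{U\ni x}\|e_Uv\|$. By compactness, $\|v\|=\sup_x|v|_x$.

Let $\Pi_0$ be the Hausdorff completion of $\Pi$ for the seminorm at the base point. It is a unitary representation of $P$, and $v\mapsto(g\mapsto g^{-1}v)$ is an isometry $\Pi\to\mathrm{Ind}_P^G(\Pi_0)$. Its image is stable under locally constant functions on $G/P$ and has dense values at every point. So the isometry is surjective.

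Since $\Pi$ is irreducible and admissible, so is $\Pi_0$. It remains to see that the unipotent radical $N_P$ acts trivially. Let $\Pi_0^\circ$ be the unit ball. There are arbitrarily small compact open subgroups $P_0\subseteq P$, and an element $z$ central in a Levi subgroup, such that the groups $z^iP_0z^{-i}$ increase and their union contains $N_P$. Their invariants in $\Pi_0^\circ/\varpi^j$ decrease and all have the same finite cardinality. So these invariants are fixed by $N_P$, as required.

Conversely, a parabolic induction obviously satisfies b). ∎

**Corollary 4.5:**

*Let $\Pi$ be an absolutely irreducible admissible unitary Banach space representation of $G$ which is not induced from a proper parabolic subgroup. Assume that $\delta<d$, for example that $\Pi$ has an infinitesimal character.*

*i. Let $\Pi_1$ be any Banach space representation of $G$ which is isomorphic to $\Pi$ over some open subgroup. Then every such isomorphism commutes with $G^+$. After a finite extension of $K$ we have $\Pi_1\cong\Pi\otimes\chi$ for a smooth character $\chi$ of $G/G^+$.*

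*ii. Suppose that $G=G^+$, for example $G=SL_n(L)$. Then every open subgroup has only scalar endomorphisms on $\Pi$. If $\Pi$ has finite length over one compact open subgroup, then it is irreducible over every open subgroup.*

Proof: i. By Thm. 4.1 the action of $G$ on $A$ factors through the finite abelian group $G/ZG^+$. After a finite extension of $K$, the algebra $A$ is a sum of eigenspaces, each of dimension at most one by Schur's lemma. So $A$ is finite dimensional.

Let $\iota:\Pi\to\Pi_1$ be the given isomorphism. The smooth maps $\Pi\to\Pi_1$ are the $\iota\circ a$ with $a$ a smooth endomorphism of $\Pi$. They form a finite dimensional smooth $G$-representation. Its kernel is open and normal. Since every unipotent element has conjugates arbitrarily close to $1$, this kernel contains $G^+$.

After a finite extension of $K$, the abelian group $G/G^+$ has an eigenvector $\iota\circ a$. Its kernel is a proper closed $G$-stable subspace, hence zero. So $a$ is injective, and therefore invertible because it lies in a finite dimensional algebra. Thus $\iota\circ a$ is an isomorphism between a twist of $\Pi$ and $\Pi_1$.

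ii. The first assertion follows from Thm. 4.1 and Schur's lemma. If $M$ has finite length, its socle is nonzero and independent of the compact open subgroup. It is therefore $G$-stable and equals $M$. So $M$ is semisimple over every compact open subgroup. Having only scalar endomorphisms, it is simple. ∎
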